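\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\WL}{WL}

\def\fA{{\mathfrak A}}
\def\fB{{\mathfrak B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\mF{{\mathbb F}}
\def\dimwl{\dim_{\scriptscriptstyle\WL}}

\begin{document}

\title{On the number of variables needed to identify a finite structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sentence identifies a finite relational structure if it holds in that structure and fails in every nonisomorphic structure of the same order. It is proved that every structure of order $n$ and arity at most $r$ is identified by a first order sentence with at most $n/2+c(r)$ variables. This is optimal up to the additive term; the best coefficient of $n$ known before was $1-1/(2r)$. The coefficient $1/2$ cannot be lowered uniformly in $r$ even if counting quantifiers are allowed: there are structures of order $n$ and arity at most $r$ with Weisfeiler-Leman dimension at least $(1/2-2r^{-1/3})n$.
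\end{abstract}

\maketitle

\section{Introduction}

The number of variables in a sentence has been a standard measure of the complexity of a finite structure since the work of Cai, F\"urer, and Immerman \cite{CFI}. A sentence \emph{identifies} a relational structure $\fA$ of order $n$ if it is true in $\fA$ and false in every nonisomorphic structure of the same order and signature. Denote by $W(\fA)$ the least number of variables in a first order sentence identifying $\fA$. Trivially, $W(\fA)\le n$. If counting quantifiers are allowed, then the corresponding number, decreased by one, is the \emph{Weisfeiler-Leman dimension} $\dimwl(\fA)$. For a graph, this is the least dimension in which the Weisfeiler-Leman algorithm separates it from all nonisomorphic graphs.

For structures of arity at most $2$, the maximum of $W(\fA)$ is known almost exactly. Pikhurko, Veith, and Verbitsky \cite{PVV} proved that $W(\fA)\le (n+3)/2$, and observed that a disjoint union of a complete graph and an empty graph can require $n/2$ variables. Counting quantifiers give a substantial saving for graphs: the $\WL$-dimension of an $n$-vertex graph is at most $n/4+o(n)$ by Kiefer and Neuen \cite{KN24}, and at most $3n/20+o(n)$ by Schneider and Schweitzer \cite{SS}.

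This paper is concerned with structures of arbitrary arity $r$. Here the known upper bounds are
$$
\Bigl(1-\frac1r\Bigr)n+2r-1\qquad\text{and}\qquad \Bigl(1-\frac1{2r}\Bigr)n+O(r^2),
$$
for $r$-uniform hypergraphs \cite{PVV} and for general structures \cite{PV}, respectively. Both were proved for the quantifier rank. As far as we know, nothing better has been obtained for the number of variables, with or without counting. These bounds approach the trivial one as $r$ grows, whereas the only lower bound available in \cite{PVV} is about $n/2$, and the gap was left open there. Our main result closes it for the number of variables.

\begin{theorem}\label{main}
For every $r\ge 2$, there is a constant $c(r)=O(r^6\log r)$ such that
$$
W(\fA)\le \frac n2+c(r)
$$
for every relational structure $\fA$ of order $n$ and arity at most $r$.
\end{theorem}

The graphs mentioned above show that this bound is optimal up to the additive term. Clearly, it is also a bound for $\dimwl(\fA)$. The next theorem shows that the saving due to counting disappears when the arity grows.

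\begin{theorem}\label{lower}
For every $r\ge 2$ and all sufficiently large $n$, there is a relational structure $\fA$ of order $n$ and arity at most $r$ such that
$$
\dimwl(\fA)\ge\Bigl(\frac12-\frac{2}{r^{1/3}}\Bigr)n.
$$
\end{theorem}

Thus $1/2$ is the least number $\gamma$ such that, for each fixed arity, all structures of order $n$ have $\WL$-dimension at most $\gamma n+o(n)$.

The same construction applies to treewidth. Grohe and Mari\~no \cite{GM} proved that a structure of treewidth at most $k$ has $\WL$-dimension at most $k+2$. For graphs, the maximum lies between $\lceil k/2\rceil-2$ and $k$, see \cite{KN22}. For structures, the coefficient of $k$ in the upper bound cannot be lowered uniformly in the arity.

\begin{theorem}\label{tw}
For all integers $d\ge 2$ and $k\ge 5d$, there is a relational structure $\fA$ of arity at most $4d$ and treewidth at most $k$ such that $\dimwl(\fA)\ge (1-1/d)k-5d$.
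\end{theorem}

The sentences in Theorem~\ref{main} reuse their variables many times, and we make no claim about their quantifier rank. Nor do we determine the maximal $\WL$-dimension for an individual arity. In particular, we do not know whether for each fixed $r\ge3$ it is at most $(1/2-\varepsilon_r)n+o(n)$ with some $\varepsilon_r>0$.

We outline the proof of Theorem~\ref{main}. Two structures satisfy the same sentences with $m$ variables exactly when they are connected by a back-and-forth system of partial isomorphisms (Section~\ref{s:prelim}). As in \cite{PVV,PV}, we look for a small set of points that determines the other points up to evident symmetries. In those papers, the evident symmetries are the transpositions in the automorphism group. We use the $3$-cycles instead. They generate a direct product of alternating groups, whose nontrivial orbits we call alternating classes.

A classical argument of Bochert \cite{Bochert} shows that a permutation group of degree $n$ without $3$-cycles has a base of size at most $n/2$. It rests on the fact that the commutator of two permutations whose supports share exactly one point is a $3$-cycle. To evaluate this commutator on an $r$-tuple, one needs only $O(r)$ values of each permutation. The argument can therefore be carried out with partial isomorphisms (Theorem~\ref{base}). It follows that it suffices to fix one point in each alternating class and half of the points outside the classes.

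Once these points are fixed, an isomorphism is determined, up to automorphisms, by one sign for each alternating class. The admissible signs are the solutions of a sparse linear system over $\mF_2$ (Section~\ref{s:linear}). Reading the sign of a class takes all but one of its points, so we cannot read all the signs at once. However, an inconsistent sparse system can be refuted while keeping only about half of its unknowns at any time (Section~\ref{s:sums}). This accounts for the second half of the bound.

The lower bounds reverse this reduction: in Section~\ref{s:examples}, each bit of the Cai-F\"urer-Immerman construction is stored as the sign of a permutation of $d$ points. All three theorems are proved in Section~\ref{s:proofs}.

\section{Relational structures}\label{s:prelim}

\subsection{Notation}
All sets are finite. Mappings are written on the right and act on tuples entrywise. A mapping $f$ is identified with the set of pairs $(\alpha,\alpha^f)$, so that $|f|$ is the cardinality of its domain. The sign of a permutation is treated as an element of $\mF_2$, and equals $0$ for even permutations.

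A \emph{structure} $\fA$ on a set $\Omega$ of \emph{points} is a finite family of relations $R^\fA$ on $\Omega$, indexed by the symbols $R$ of a signature. Its \emph{order} is $|\Omega|$, and its \emph{arity} is the largest arity of its relations. Its \emph{treewidth} is that of the graph on $\Omega$ in which two distinct points are adjacent if they occur together in a tuple of some relation. Structures that are compared always have the same signature.

In Sections~\ref{s:prelim}--\ref{s:linear}, all structures have arity at most $r$, where $r\ge 2$, and
$$
q=2r+1.
$$
Note that $q\ge r+3$.

\subsection{Systems of partial isomorphisms}
Let $\fA$ and $\fB$ be structures on $\Omega$ and $\Omega'$. An injection $f$ from a subset of $\Omega$ to $\Omega'$ is a \emph{partial isomorphism} if
$$
x\in R^\fA\quad\Leftrightarrow\quad x^f\in R^\fB
$$
for all symbols $R$ and all tuples $x$ with entries in $\dom f$. An \emph{$m$-system} from $\fA$ to $\fB$ is a nonempty set $\cF$ of partial isomorphisms of cardinality at most $m$ such that
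\begin{enumerate}
\item[(F1)] every restriction of a member of $\cF$ belongs to $\cF$,
\item[(F2)] if $f\in\cF$ and $|f|<m$, then every point of $\Omega$ lies in the domain of some extension of $f$ in $\cF$, and every point of $\Omega'$ lies in the image of some extension of $f$ in $\cF$.
\end{enumerate}
The system is \emph{bijective} if for each $f\in\cF$ with $|f|<m$, there is a bijection $b:\Omega\to\Omega'$ such that $f\cup\{(\alpha,\alpha^b)\}\in\cF$ for all $\alpha\in\Omega$. This condition implies (F2).

We use logic only through the following well-known statement.

\begin{theorem}[\cite{Barwise,Immerman} and \cite{Hella}]\label{games}
Two structures satisfy the same first order sentences with $m$ variables if and only if there is an $m$-system between them. They satisfy the same sentences with $m$ variables and counting quantifiers if and only if there is a bijective $m$-system between them.
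\end{theorem}

In particular, if there is a bijective $m$-system from $\fA$ to a nonisomorphic structure, then $\dimwl(\fA)\ge m$.

If $\cF$ is an $m$-system from $\fA$ to $\fB$, then $\cF^{-1}=\{f^{-1}:\ f\in\cF\}$ is an $m$-system from $\fB$ to $\fA$. If $\cF'$ is an $m$-system from $\fB$ to a third structure, then
$$
\cF\cF'=\{ff':\ f\in\cF,\ f'\in\cF',\ \im f=\dom f'\}
$$
is an $m$-system from $\fA$ to that structure.

\subsection{Closure}
Let $Z\subseteq\Omega$. A $q$-system from $\fA$ to itself \emph{fixes} $Z$ if, for every pair $(\alpha,\beta)$ belonging to one of its members, $\alpha=\beta$ whenever $\alpha\in Z$ or $\beta\in Z$. Denote by $\cl(Z)$ the set of all $\alpha\in\Omega$ such that every $q$-system from $\fA$ to itself that fixes $Z$ also fixes $\{\alpha\}$. Clearly, $Z\subseteq\cl(Z)$, and
\begin{equation}\label{idem}
\alpha\in\cl(Z)\quad\Rightarrow\quad \cl(Z\cup\{\alpha\})=\cl(Z).
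\end{equation}
If $\alpha\notin\cl(Z)$, then, passing to the inverse if necessary, we find a $q$-system that fixes $Z$ and contains $\{(\alpha,\beta)\}$ for some $\beta\ne\alpha$.

\section{Alternating classes and bases}

\subsection{Alternating classes}
Let $\fA$ be a structure on $\Omega$. Denote by $N$ the group generated by all $3$-cycles belonging to $\aut(\fA)$. The nontrivial orbits of $N$ are called the \emph{alternating classes}, or just the \emph{classes}, of $\fA$. The set of all classes is denoted by $\cK=\cK(\fA)$, and the set of fixed points of $N$ by $U=U(\fA)$.

Every class has at least three points. If two sets of cardinality at least $3$ intersect, then their alternating groups generate the alternating group of the union. Hence
\begin{equation}\label{N}
N=\prod_{K\in\cK}\alt(K)\le\aut(\fA).
\end{equation}

\begin{lemma}\label{inv}
Let $\cF$ be an $m$-system from $\fA$ to $\fB$, where $m\ge q$. Let $f\in\cF$ and $\alpha,\beta\in\dom f$. Then $\alpha$ and $\beta$ lie in a common class of $\fA$ if and only if $\alpha^f$ and $\beta^f$ lie in a common class of $\fB$. In particular, $\alpha\in U(\fA)$ if and only if $\alpha^f\in U(\fB)$.
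\end{lemma}
\begin{proof}
Assume that $\alpha$ and $\beta$ lie in a common class. By \eqref{N}, they belong to the support of a $3$-cycle $\sigma\in\aut(\fA)$. Restrict $f$ to $\{\alpha,\beta\}$, and extend the result to $g\in\cF$ whose domain is this support. Let $\sigma'$ be the $3$-cycle obtained by transferring $\sigma$ along $g$.

Let $y$ be a tuple of at most $r$ points of $\fB$. Since $m\ge r+3$, some extension $h\in\cF$ of $g$ has all entries of $y$ in its image, say $y=x^h$. Then the entries of $x^\sigma$ lie in $\dom h$, and $(x^\sigma)^h=y^{\sigma'}$. So, for every symbol $R$,
$$
y\in R^\fB\ \Leftrightarrow\ x\in R^\fA\ \Leftrightarrow\ x^\sigma\in R^\fA\ \Leftrightarrow\ y^{\sigma'}\in R^\fB.
$$
Thus $\sigma'\in\aut(\fB)$, and $\alpha^f$, $\beta^f$ lie in a common class. The converse follows by considering $\cF^{-1}$. The last statement is the case $\alpha=\beta$.
\end{proof}

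\subsection{Bases}
Choose a point $\lambda_K$ in each class $K$, and put $\Lambda=\{\lambda_K:\ K\in\cK\}$. A set $X\subseteq U$ is called a \emph{base} of $\fA$ if $U\subseteq\cl(\Lambda\cup X)$. For example, $U$ is a base. The proof below adapts Bochert's argument \cite{Bochert}.

\begin{theorem}\label{base}
The structure $\fA$ has a base of cardinality at most $|U|/2$.
\end{theorem}
\begin{proof}
Let $X$ be a base of minimal cardinality, and suppose that $|X|>|U|/2$. Then $Y=U\setminus X$ is not a base. So there is a point $\alpha\in X$ outside $\cl(\Lambda\cup Y)$. Choose a $q$-system $\cH$ that fixes $\Lambda\cup Y$ and contains $\{(\alpha,\gamma)\}$ with $\gamma\ne\alpha$.

The set $X'=X\setminus\{\alpha\}$ is not a base either, and so $\alpha\notin\cl(\Lambda\cup X')$ by \eqref{idem}. Choose a $q$-system $\cG$ that fixes $\Lambda\cup X'$ and contains $\{(\alpha,\beta)\}$ with $\beta\ne\alpha$. By Lemma~\ref{inv}, both $\beta$ and $\gamma$ lie in $U$. Therefore $\beta\in Y$ and $\gamma\in X'$. We shall prove that the $3$-cycle
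$$
\sigma=(\alpha\ \gamma\ \beta)
$$
is an automorphism of $\fA$. This contradicts the fact that $\alpha\in U$.

Let $x_0$ be a tuple of at most $r$ points. Start with $g=\{(\alpha,\beta)\}$ and $h=\{(\alpha,\gamma)\}$, and extend them within $\cG$ and $\cH$ so that the tuples
$$
x_1=x_0^{g^{-1}},\qquad x_2=x_1^{h^{-1}},\qquad x_3=x_2^{g},\qquad x_4=x_3^{h}
$$
become defined one after another. This is possible by (F2), because each of the two mappings needs at most $1+2r=q$ pairs. For every symbol $R$, we have
\begin{equation}\label{x04}
x_0\in R^\fA\quad\Leftrightarrow\quad x_4\in R^\fA.
\end{equation}

Let $\delta\in K\cap\dom g$ for a class $K$. The restriction of $g$ to $\{\delta\}$ extends within $\cG$ to the point $\lambda_K$, which is fixed. Hence $\delta^g\in K$ by Lemma~\ref{inv}. By the same lemma, and since $\cG$ fixes $X'$, the mapping $g$ takes points of $Y\cup\{\alpha\}$ to points of $Y\cup\{\alpha\}$. It follows that $g$ extends to a permutation $\bar g$ of $\Omega$ that preserves every class and fixes $X'$ pointwise. Likewise, $h$ extends to a permutation $\bar h$ that preserves every class and fixes $Y$ pointwise. These permutations need not be automorphisms. Put
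$$
\tau=\bar g^{-1}\bar h^{-1}\bar g\,\bar h,
$$
so that $x_0^\tau=x_4$.

On each class, $\tau$ is a commutator and hence is even. On $U$, the supports of $\bar g$ and $\bar h$ intersect exactly in $\{\alpha\}$. A direct computation shows that $\tau$ takes $\alpha$ to $\gamma$, $\gamma$ to $\beta$, and $\beta$ to $\alpha$, and fixes the other points of $U$. Thus $\tau=\sigma\kappa$ for some $\kappa\in N$. By \eqref{N} and \eqref{x04}, we obtain $x_0\in R^\fA$ if and only if $x_0^\sigma\in R^\fA$. Since $\sigma$ does not depend on $x_0$, it is an automorphism of $\fA$.
\end{proof}

\section{Reduction to linear equations}\label{s:linear}

Throughout this section, $\fA$ is a structure of order $n$ on $\Omega$, the set $X$ is a base given by Theorem~\ref{base}, and
$$
Z=\Lambda\cup X,\qquad G=\prod_{K\in\cK}\sym(K)\le\sym(\Omega).
$$
The \emph{weight} of a set $J\subseteq\cK$ is defined to be $w(J)=\sum_{K\in J}(|K|-2)$. Every class has positive weight, and
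\begin{equation}\label{budget}
|Z|+\frac{w(\cK)}2\le |\cK|+\frac{|U|}2+\sum_{K\in\cK}\frac{|K|-2}2=\frac n2.
\end{equation}

Let $\fB$ be a structure of order $n$ on a set $\Omega'$. Assume that there is an $m$-system $\cF$ from $\fA$ to $\fB$ with $m\ge n/2+q$. Choose $f_0\in\cF$ with domain $Z$, and denote by $\cF_0$ the set of all extensions of $f_0$ in $\cF$.

\subsection{Identification of the point sets}

\begin{lemma}\label{align}
There is a bijection $\varphi:\Omega\to\Omega'$ that takes $\cK(\fA)$ onto $\cK(\fB)$ and is such that every $f\in\cF_0$ is a restriction of $\pi\varphi$ for some $\pi\in G$.
\end{lemma}
\begin{proof}
Let $\cF_1$ consist of all restrictions, of cardinality at most $q$, of members of $\cF_0$. If $g\in\cF_1$, then $g\cup f_0\in\cF_0$. Since $m\ge |Z|+q$, it follows that $\cF_1$ is a $q$-system. The $q$-system $\cF_1^{}\cF_1^{-1}$ fixes $Z$, and hence fixes $U$. Therefore, for all $f,f'\in\cF_0$,
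\begin{equation}\label{unique}
\alpha\in U\ \text{ and }\ \alpha^{f'}=\beta^{f}\quad\Rightarrow\quad\alpha=\beta.
\end{equation}

Let $f,f'\in\cF_0$ be defined at a point $\alpha\in U$. Restrict $f$ to $Z\cup\{\alpha\}$, and extend it so that $\alpha^{f'}$ has a preimage. By \eqref{unique}, this preimage is $\alpha$. Thus $\alpha^f=\alpha^{f'}$, and we denote this point by $\alpha^\varphi$. The mapping $\varphi$ is defined on all of $U$ by (F2), and is injective by \eqref{unique}. Its image is $U(\fB)$ by (F2) and Lemma~\ref{inv}.

For $K\in\cK$, let $K'$ be the class of $\fB$ containing $\lambda'_K=(\lambda_K)^{f_0}$. By Lemma~\ref{inv}, if $f\in\cF$ contains the pair $(\lambda^{}_K,\lambda'_K)$, then
\begin{equation}\label{KK}
\alpha\in K\quad\Leftrightarrow\quad \alpha^f\in K'\qquad\text{for all }\alpha\in\dom f.
\end{equation}
Hence the mapping $K\mapsto K'$ is injective. It is also surjective, because every point of $\Omega'$ lies in the image of a member of $\cF_0$.

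Suppose that $|K|\ne|K'|$ for some $K$, and let $a$ be the smaller of these numbers. If $a<m$, then $\{(\lambda^{}_K,\lambda'_K)\}$ extends within $\cF$ to a mapping involving $a+1$ points of the larger class, contrary to \eqref{KK}. So $|K|\ge m>n/2$, and there is only one such class $K$. This is impossible, since
$$
\sum_{K\in\cK}|K|=n-|U|=\sum_{K\in\cK}|K'|.
$$
Thus $|K|=|K'|$ for all $K$. It remains to extend $\varphi$ by arbitrary bijections $K\to K'$ and apply \eqref{KK}.
\end{proof}

From now on, we identify $\Omega'$ with $\Omega$ by means of $\varphi$. Then $\fA$ and $\fB$ have the same classes, $N\le\aut(\fA)\cap\aut(\fB)$, and every member of $\cF_0$ extends to an element of $G$.

\begin{remark}\rm
The groups $G$ and $N$ have the same orbits on the subsets of $\Omega$. So if $\fA$ is a hypergraph with edges of size at most $r$, then $G\le\aut(\fA)$, and $\varphi$ is already an isomorphism. In this case, $W(\fA)\le\lceil n/2\rceil+2r+1$.
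\end{remark}

\subsection{The system of signs}
For $\pi\in G$ and $K\in\cK$, denote by $\sgn_K\pi$ the sign of the restriction of $\pi$ to $K$. We say that a set of points \emph{covers} the class $K$ if it misses at most one point of $K$. For a tuple $x$, let $J(x)$ be the set of classes covered by the entries of $x$.

A set $J\subseteq\cK$ is called \emph{small} if $J=J(x)$ for a tuple $x$ of length at most $r$. In this case $w(J)\le r$, and we denote by $T_J$ the set of all tuples $x$ of length at most $r$ with $J(x)=J$. The set $T_J$ is $G$-invariant. Put
$$
G_J=\{\pi\in G:\ \sgn_K\pi=0\text{ for all }K\in J\}.
$$

\begin{lemma}\label{local}
If $J$ is small, then $G_J$ preserves the sets $R^\fA\cap T_J$ and $R^\fB\cap T_J$ for every symbol $R$.
\end{lemma}
\begin{proof}
Let $\pi\in G_J$ and $x\in T_J$. Every class on which $\pi$ is odd lies outside $J$, and so contains two points that are not entries of $x$. Let $\tau$ be the product of the corresponding transpositions, one for each such class. Then $\tau\pi\in N$ and $x^{\tau\pi}=x^\pi$.
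\end{proof}

For a small set $J$, put
$$
P_J=\{\pi\in G:\ (R^\fA\cap T_J)^\pi=R^\fB\cap T_J\text{ for all }R\}.
$$
This set is empty or is a coset of the group of all elements of $G$ that preserve every set $R^\fA\cap T_J$. By Lemma~\ref{local}, that group contains $G_J$, which is the kernel of the sign epimorphism $G\to\mF_2^J$. Hence there is a system $\Sigma_J$ of linear equations over $\mF_2$, in unknowns $s_K$ with $K\in J$, such that
$$
\pi\in P_J\quad\Leftrightarrow\quad\text{the values }s_K=\sgn_K\pi\text{ satisfy }\Sigma_J.
$$
(If $P_J$ is empty, take the single equation $0=1$.) Denote by $\Sigma$ the union of the systems $\Sigma_J$ over all small sets $J$.

\begin{lemma}\label{iso}
If the system $\Sigma$ is consistent, then $\fA$ and $\fB$ are isomorphic.
\end{lemma}
\begin{proof}
Take $\pi\in G$ whose signs form a solution. Then $\pi\in P_J$ for all small $J$. Every tuple of length at most $r$ lies in one of the sets $T_J$, so $\pi$ is an isomorphism.
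\end{proof}

Let $f\in\cF_0$. If $\dom f$ covers a class $K$, then all extensions of $f$ in $G$ coincide on $K$. Their common sign on $K$ is denoted by $\sgn_K f$. We say that $f$ \emph{satisfies} a linear equation if $\dom f$ covers every class $K$ for which $s_K$ has a nonzero coefficient, and the equation holds for $s_K=\sgn_K f$.

\begin{lemma}\label{sat}
Let $J$ be a small set and $f\in\cF_0$. If $|f|\le m-r$ and $\dom f$ covers all classes in $J$, then $f$ satisfies every equation of $\Sigma_J$.
\end{lemma}
\begin{proof}
Extend $f$ to $\pi\in G$. It suffices to show that $\pi\in P_J$. Let $x\in T_J$. Some extension $f'\in\cF_0$ of $f$ is defined on all entries of $x$. Extend $f'$ to $\pi'\in G$. The permutations $\pi$ and $\pi'$ coincide on the classes in $J$, and so $\pi^{-1}\pi'\in G_J$. Since $f'$ is a partial isomorphism, Lemma~\ref{local} gives
$$
x\in R^\fA\quad\Leftrightarrow\quad x^{\pi'}\in R^\fB\quad\Leftrightarrow\quad x^\pi\in R^\fB
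$$
for every symbol $R$.
\end{proof}

\section{Partial sums of sparse vectors}\label{s:sums}

Let $I$ be a set whose elements have positive integer weights with sum $w$. For $v\in\mF_2^I$, denote by $\|v\|$ the total weight of the support of $v$. A uniformly random subsum of given vectors has expected weight at most $w/2$; this observation is familiar from the study of resolution width, cf.\ \cite{BI}. We need a version in which the error term does not depend on $I$.

\begin{theorem}\label{order}
For every $r\ge2$, there is a constant $c_0(r)=O(r^6\log r)$ with the following property. Let $v_1,\ldots,v_\mu\in\mF_2^I$ be such that $\|v_i\|\le r$ for all $i$. Assume that their sum is zero, and that no proper nonempty subfamily has zero sum. Then the vectors can be ordered so that
$$
\|v_1+\cdots+v_j\|\le \frac w2+c_0(r),\qquad j=1,\ldots,\mu.
$$
\end{theorem}
\begin{proof}
The \emph{degree} of an element of $I$ is the number of vectors $v_i$ whose support contains it. We may delete the elements of degree $0$, and assume that $t=|I|\ge1$. Any $\mu-1$ of the vectors are linearly independent, so $\mu\le t+1\le 2t$. The sum of the degrees is therefore at most $2rt$, and at least $t/2$ elements have degree at most $4r$. For each such element, the supports containing it have at most $4r^2$ elements in total. A greedy choice gives a set $I_0$ of elements of degree at most $4r$ such that
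$$
|I_0|\ge \frac{t}{8r^2}
$$
and no support contains two elements of $I_0$.

Split the vectors into blocks. For each element of $I_0$, the vectors whose supports contain it form one block. Every remaining vector is a block by itself. Let $u_1,\ldots,u_\nu$ be the sums of the blocks. Then $\nu\le 2t$, the sum of the $u_i$ is zero, and $\|u_i\|\le 4r^2$. Moreover, each $u_i$ vanishes on $I_0$, because all degrees are even.

Let $0\le p\le1$. Form a random set $S\subseteq\{1,\ldots,\nu\}$ by including each index independently with probability $p$, and put $u(S)=\sum_{i\in S}u_i$. An element of $I$ lies in the supports of an even number, say $2a$, of the vectors $u_i$. It lies in the support of $u(S)$ with probability $(1-(1-2p)^{2a})/2\le 1/2$, and this probability is $0$ if $a=0$. Thus the expectation of $\|u(S)\|$ is at most
$$
\frac{w-|I_0|}2\le \frac w2-\frac t{16r^2}.
$$

Changing the membership of one index changes $\|u(S)\|$ by at most $4r^2$. The bounded differences inequality \cite{McD} states that a function of $\nu$ independent variables, with all differences at most $D$, exceeds its mean by $z>0$ or more with probability at most $\exp(-2z^2/(\nu D^2))$. Put $M=4096r^8$ and $b=256r^6\ln(6M)$. Then
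$$
\Pr\Bigl(\|u(S)\|>\frac w2+b\Bigr)\le\exp\Bigl(-\frac{(b+t/(16r^2))^2}{16r^4t}\Bigr)\le\exp\Bigl(-\frac b{128r^6}-\frac tM\Bigr).
$$
Since $\ln(3t)<\ln(6M)+t/(2M)$, the right-hand side is less than $(3t)^{-2}\le(\nu+1)^{-2}$.

Take $p=j/\nu$, where $0\le j\le\nu$. Then $j$ is a most probable value of $|S|$, so $\Pr(|S|=j)\ge1/(\nu+1)$. Consequently, a uniformly random $j$-element set $S$ satisfies $\|u(S)\|>w/2+b$ with probability less than $1/(\nu+1)$. By the union bound, there is an ordering of the blocks in which all $\nu+1$ initial segments have sums of weight at most $w/2+b$. Order the vectors inside each block arbitrarily. The theorem holds with $c_0(r)=b+4r^2$.
\end{proof}

\section{Structures associated with a graph}\label{s:examples}

The construction in this section is a variant of that in \cite{CFI}, and we analyze it by a robber strategy in the base graph, as in \cite{DR}. The gain comes from the $(d-2)$-transitivity of the alternating group of degree $d$. This property was used for lower bounds of a different kind in \cite{MFSL}.

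\subsection{Construction}
Let $\Gamma=(V,E)$ be a connected graph with at least two vertices, and let $d\ge2$. Take pairwise disjoint sets $\Omega_e$, $e\in E$, of cardinality $d$. Let $\Omega$ be the disjoint union of these sets and an arbitrary, possibly empty, set $\Omega_0$. Put $G=\prod_{e\in E}\sym(\Omega_e)\le\sym(\Omega)$, and define a homomorphism $\partial:G\to\mF_2^V$ by
$$
(\partial\pi)(v)=\sum_{e\ni v}\sgn_e\pi,
$$
where $\sgn_e\pi$ is the sign of $\pi$ on $\Omega_e$. For each $v\in V$, fix a tuple $x_v$ listing once every point of the sets $\Omega_e$ with $e\ni v$.

For $a\in\mF_2^V$, let $\fA_a$ be the structure on $\Omega$ with the unary relations $\Omega_e$, $e\in E$, and the relations
$$
R_v=\{x_v^\pi:\ \pi\in G,\ (\partial\pi)(v)=a(v)\},\qquad v\in V.
$$
Its arity is $d$ times the maximal degree of $\Gamma$. Distinct vectors $a$ give distinct structures, and
\begin{equation}\label{shift}
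(\fA_a)^\pi=\fA_{a+\partial\pi},\qquad \pi\in G.
\end{equation}

Denote by $\delta_v\in\mF_2^V$ the characteristic vector of a vertex $v$, and fix $u\in V$. An isomorphism from $\fA_0$ to $\fA_{\delta_u}$ would preserve every $\Omega_e$, and so would agree outside $\Omega_0$ with some $\pi\in G$ such that $\partial\pi=\delta_u$. But the coordinates of $\partial\pi$ always sum to zero. Thus $\fA_0$ and $\fA_{\delta_u}$ are not isomorphic.

\subsection{A bijective system}
We say that $\Gamma$ is \emph{$s$-robust} if for every $F\subseteq E$ with $|F|\le s$, one can choose a component $C(F)$ of the graph $(V,E\setminus F)$, having at least two vertices, so that $C(F')\subseteq C(F)$ whenever $F\subseteq F'$.

\begin{theorem}\label{robust}
If $\Gamma$ is $s$-robust for an integer $s\ge1$, then $\dimwl(\fA_0)\ge(d-1)s$.
\end{theorem}
\begin{proof}
Put $m=(d-1)s$. For $P\subseteq\Omega$ with $|P|\le m$, the set
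$$
F(P)=\{e\in E:\ |P\cap\Omega_e|\ge d-1\}
$$
has at most $s$ elements. Call $\pi\in G$ \emph{admissible} for $P$ if $\partial\pi=\delta_u+\delta_v$ for some $v\in C(F(P))$. Let $\cF$ consist of the restrictions $\pi|_P$, where $|P|\le m$ and $\pi$ is admissible for $P$. By Theorem~\ref{games}, it suffices to prove that $\cF$ is a bijective $m$-system from $\fA_0$ to $\fA_{\delta_u}$.

The identity is admissible for the empty set, so $\cF\ne\varnothing$. Condition (F1) follows from the monotonicity of the components $C(F)$. Let $\pi$ be admissible for $P$, with $v$ as above. By \eqref{shift}, the structures $(\fA_0)^\pi$ and $\fA_{\delta_u}$ differ only in the relation $R_v$. The vertex $v$ is incident to an edge $e\notin F(P)$. Neither $P$ nor $P^\pi$ contains $\Omega_e$, whereas every tuple of $R_v$, in either structure, involves all points of $\Omega_e$. Hence $\pi|_P$ is a partial isomorphism.

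Now assume that $|P|<m$. We define a permutation $\pi_e\in G$ for each edge $e$. If $\Omega_e\subseteq P$, put $\pi_e=\pi$. Otherwise, the set $F'=F(P\cup\{\alpha\})$ is the same for all $\alpha\in\Omega_e\setminus P$. Choose $v'\in C(F')$. Since $C(F')\subseteq C(F(P))$, there is a path from $v$ to $v'$ that avoids $F(P)$. For each edge $e'$ of this path, choose a transposition of two points of $\Omega_{e'}\setminus P$. Let $\tau$ be the product of these transpositions, and put $\pi_e=\tau\pi$. Then $\pi_e$ agrees with $\pi$ on $P$, and
$$
\partial\pi_e=(\delta_v+\delta_{v'})+(\delta_u+\delta_v)=\delta_u+\delta_{v'}.
$$
In both cases, $\pi_e$ is admissible for $P\cup\{\alpha\}$ for all $\alpha\in\Omega_e$. The permutation of $\Omega$ that acts as $\pi_e$ on each $\Omega_e$, and trivially on $\Omega_0$, is the required bijection for $\pi|_P$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

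\subsection{Proof of Theorem~\ref{main}}
Let $c_0=c_0(r)$ be as in Theorem~\ref{order}, and put
$$
m=\lceil n/2+c_0\rceil+2r+1.
$$
Up to isomorphism, there are finitely many structures of order $n$ in the signature of $\fA$, and taking a conjunction of sentences requires no new variables. So, by Theorem~\ref{games}, it suffices to prove that a structure $\fB$ of order $n$ is isomorphic to $\fA$ whenever there is an $m$-system from $\fA$ to $\fB$. The theorem then holds with $c(r)=c_0+2r+2$.

We use the notation of Section~\ref{s:linear}. Suppose that $\fA$ and $\fB$ are not isomorphic. By Lemma~\ref{iso}, the system $\Sigma$ is inconsistent. Choose a minimal family $L_1,\ldots,L_\mu$ of its equations whose sum is the equation $0=1$. Let $v_i\in\mF_2^\cK$ be the coefficient vector of $L_i$. With the weights $|K|-2$, we have $\|v_i\|\le r$. No proper nonempty subfamily of the $v_i$ has zero sum, for otherwise either the corresponding equations or the remaining ones would sum to $0=1$.

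Order the equations according to Theorem~\ref{order}. For $0\le j\le\mu$, put $M_j=L_1+\cdots+L_j$, and let $J_j$ be the support of $v_1+\cdots+v_j$. For each class $K$, choose a set $K^\circ\subseteq K\setminus\{\lambda_K\}$ of cardinality $|K|-2$. Then $Z\cup K^\circ$ covers $K$. Put
$$
Z_j=Z\cup\bigcup_{K\in J_j}K^\circ.
$$
By Theorem~\ref{order} and inequality \eqref{budget},
\begin{equation}\label{size}
|Z_j|=|Z|+w(J_j)\le \frac n2+c_0\le m-2r.
\end{equation}

We show by induction on $j$ that some $f_j\in\cF_0$ with domain $Z_j$ satisfies $M_j$. The mapping $f_0$ satisfies $M_0$, which is the equation $0=0$. Let $f_j$ be given, and let $J$ be a small set such that $L_{j+1}\in\Sigma_J$. Extend $f_j$ to $f\in\cF_0$ by adding the sets $K^\circ$, $K\in J$, to its domain. At most $w(J)\le r$ points are added, so this is possible and $|f|\le m-r$ by \eqref{size}. The mapping $f$ still satisfies $M_j$, and it satisfies $L_{j+1}$ by Lemma~\ref{sat}. Hence it satisfies $M_{j+1}$. Since $J_{j+1}\subseteq J_j\cup J$, we can take $f_{j+1}$ to be the restriction of $f$ to $Z_{j+1}$.

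Thus $f_\mu$ satisfies the equation $0=1$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{lower}}
The statement is trivial for $r\le 64$, so assume that $r>64$. Put $d=\lfloor r^{1/3}\rfloor$. Then $d\ge4$ and $d\ge\frac34r^{1/3}$.

By Friedman's theorem \cite{Friedman} (see also \cite{Bordenave}), for every $\ell\ge3$, every $\varepsilon>0$, and all sufficiently large even $t$, there is an $\ell$-regular graph on $t$ vertices with second largest eigenvalue at most $2\sqrt{\ell-1}+\varepsilon$. Take $\ell=d^2$, and let $t$ be the largest even number with $d^3t/2\le n$. For large $n$, we obtain a $d^2$-regular graph $\Gamma=(V,E)$ on $t$ vertices with second largest eigenvalue at most $2d$. It is connected, and $n-r<d|E|\le n$.

By the standard spectral estimate, at least $(d^2-2d)|C|(t-|C|)/t$ edges leave any set $C\subseteq V$. So if every component of $(V,E\setminus F)$ has at most $t/2$ vertices, then summation over the components gives
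$$
|F|\ge\frac{(d^2-2d)t}4=\Bigl(1-\frac2d\Bigr)\frac{|E|}2.
$$
Let $s$ be the largest integer less than the right-hand side. Then $\Gamma$ is $s$-robust, with $C(F)$ the unique component having more than $t/2$ vertices.

Choose $\Omega_0$ so that the structure $\fA_0$ of Section~\ref{s:examples} has order $n$. Its arity is $d^3\le r$. By Theorem~\ref{robust}, for all sufficiently large $n$,
$$
\dimwl(\fA_0)\ge\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac2d\Bigr)\frac{n-r}2-d\ge\Bigl(1-\frac3d\Bigr)\frac n2\ge\Bigl(\frac12-\frac2{r^{1/3}}\Bigr)n.
$$
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{tw}}
Put $t=\lfloor k/d\rfloor-3\ge2$. Let $\Gamma$ be the $t\times t$ grid, and let $\Omega_0=\varnothing$. Then $\fA_0$ has arity at most $4d$.

Number the vertices of $\Gamma$ row by row. For a vertex $i$, let $B_i$ be the union of the sets $\Omega_e$ over all edges $e=\{j,l\}$ with $j\le i\le l$. There are at most $t+1$ vertical and two horizontal edges of this kind, so $|B_i|\le d(t+3)\le k$. Each point lies in consecutive sets $B_i$, and all entries of a tuple of $R_i$ lie in $B_i$. Hence the treewidth of $\fA_0$ is at most $k$.

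After the removal of a set $F$ of at most $t-1$ edges, at least one row and one column of the grid remain intact. All intact rows and columns lie in one component, which we take as $C(F)$. Thus $\Gamma$ is $(t-1)$-robust, and Theorem~\ref{robust} gives
$$
\dimwl(\fA_0)\ge(d-1)(t-1)\ge(d-1)\Bigl(\frac kd-5\Bigr)\ge\Bigl(1-\frac1d\Bigr)k-5d.
$$
This proves the theorem.\qed

\end{document}
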